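# Oct-tree AMR for GRMHD: provable scaling on arbitrary evolving meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling of GR-Athena++ and related general-relativistic magnetohydrodynamics (GRMHD) codes has been measured on selected grids. We give a domain decomposition whose scaling can be proved on every 2:1 graded oct-tree. For $N$ blocks on $P$ ranks, it balances the load to within one block. Each rank exchanges ghost data across $O((N/P)^{2/3})$ block interfaces, and with only $O(1)$ other ranks. Under arbitrary refinement and coarsening, an online version keeps both orders at any fixed load tolerance, with $O(1)$ amortised migrations per block. No constant depends on $P$ or on the refinement depth. The best earlier decompositions known to us control load and ghost volume, but neither partners nor migration. We also show that Morton and Hilbert partitions can violate both communication bounds. In a latency–bandwidth model, the efficiency lost by the new static decomposition is $O((N/P)^{-1/3})$, which is optimal. The results are asymptotic, and no simulations are reported.

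## 1 Introduction

Interpreting events such as GW170817 [1] requires simulations that resolve very different lengths at once. Gravitational waves are extracted hundreds of kilometres from a merging neutron star binary, while Kelvin–Helmholtz amplification of the magnetic field needs spacings of tens of metres or less [2]. Such calculations depend on adaptive mesh refinement (AMR) that remains efficient on the largest machines.

GR-Athena++, reviewed by Daszuta and Cook [3], uses the block-based oct-tree of Athena++ [4]. Blocks are listed in Morton order, and the list is cut into one interval per rank. Strong scaling efficiency above 80% is reported at about $10^5$ cores, for 20 time-steps on statically refined grids. AthenaK has since reached 74% weak scaling efficiency on 65,536 GPUs for GRMHD with dynamical space-time [5]. The CRUX load balancer improves on Morton partitions by local search [6]. These are measurements, and they leave open what happens on other meshes that a refinement criterion may produce.

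On the theoretical side, space-filling curves are known to lose their good surface-to-volume ratio under strong local refinement [7, 8]. Geometric separators [9] do better. Kiwi, Spielman and Teng [10] bounded the boundary of every part of a well-shaped $d$-dimensional mesh by $O((N/P)^{1-1/d})$. Steurer [11] obtained this with essentially exact balance and arbitrary vertex weights, and Bender et al. [12] gave related memory layouts. These theorems cover more general graphs than ours. However, they concern a fixed mesh, and they bound the number of partners of a rank only through the size of its boundary. Dynamic smooth quadtrees [13] control the sizes of adjacent regions, but not the number of mesh interfaces that the regions cut.

Here we control load, ghost volume, partners and migration together. Theorem 1 attains balance to within one block and the boundary order of [10, 11], while reducing the bound on partners from $O((N/P)^{1-1/d})$ to a constant. Theorem 2 maintains such a decomposition through any sequence of regrids, at a prescribed load tolerance and with constant amortised migration. Theorem 3 shows that no depth-first ordering of the tree can give these communication bounds. Only the assignment of blocks to ranks changes, so the Z4c and constrained transport discretisations are unaffected.

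Several tools are borrowed:

- averaging over the radius of a separating cube [14, 15];
- nested nets, and the linear count of links between them [16, 17];
- assigning each object to the first ball that contains it [18];
- periodic rebuilding [19].

The new ingredient is Proposition 1. It combines these tools into an online clustering in which separating surfaces only move outward and nested shells are merged.

## 2 Framework overview

### 2.1 Tree structure of the Mesh

Fix $d\ge2$ and put $\sigma:=1-1/d$. The letter $C$ denotes constants that depend only on $d$. Distances are taken in the maximum norm, so the closed ball $B(x,t)$ is a cube of side $2t$.

A *block* is a closed dyadic cube $b=2^j(k+[0,1]^d)$, with $j\in\mathbb Z$ and $k\in\mathbb Z^d$, inside a fixed dyadic root cube. Its side is $h_b=2^j$. Two distinct blocks are *neighbours* if they intersect and their sides differ by a factor of at most two. A block has at most $\Delta:=2^d+3^d+4^d$ neighbours.

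A *mesh* is any finite set of blocks. In logical coordinates, a non-periodic `Mesh` of [3] has this form, and the 2:1 rule makes touching `MeshBlock` objects neighbours. We allow nested blocks, so that the blocks of several successive grids can be treated together.

Morton order is the depth-first order of the tree. We use only one of its properties: the blocks inside any dyadic cube are consecutive.

### 2.2 Diagnostic quantities

Let a mesh $X$ of $N$ blocks be partitioned into $X_1,\dots,X_P$, and put $m:=N/P$. We monitor four quantities.

- The *load* of rank $p$ is $w(X_p):=\sum_{b\in X_p}w_b$, where $w_b>0$ is the cost of updating $b$. We write $W:=w(X)$.
- The *boundary* $\partial X_p$ is the set of neighbour pairs with exactly one member in $X_p$.
- The number of *partners* $D_p$ counts the other ranks holding a neighbour of a block of $X_p$.
- A *migration* occurs when a block survives a regrid and changes rank. Prolongation and restriction add at most one transfer for each block created or destroyed.

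### 2.3 Separating cubes

Define $f_x(b):=\max_{y\in b}|y-x|$, so that $b\subset B(x,t)$ exactly when $f_x(b)\le t$. Since $h_b\le 2f_x(b)$, neighbours $b,b'$ satisfy

$$f_x(b')\le f_x(b)+2h_b\le 5f_x(b).\tag{1}$$

We say that $b$ is on the *rim* of $B(x,t)$ if $f_x(b)\le t<f_x(b)+2h_b$. By (1), if a ball contains $b$ but not one of its neighbours, then $b$ is on its rim.

**Lemma 1.** *Let $Y$ be a set of $n$ blocks contained in $B(x,R)$. At most $2(2R/s)^d$ of them have side at least $s$. If $g(t)$ of them are on the rim of $B(x,t)$, then*

$$\int_0^\infty g(t)\,dt\le 12R\,n^\sigma .$$

*Proof.* By volume, at most $(2R/h)^d$ blocks have side $h$. Summing over dyadic $h\ge s$ gives the first claim. The $k$-th largest block therefore has side at most $2R(2/k)^{1/d}$. Hence

$$\sum_b h_b\le 2R\,2^{1/d}n^\sigma/\sigma\le 6Rn^\sigma .$$

The integral equals $2\sum_b h_b$. ∎

The next lemma is the usual recursive separator argument [9, 14, 15].

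**Lemma 2.** *Any $n$ blocks can be ordered so that at most $Cn^\sigma$ neighbour pairs join any initial segment to the remaining blocks.*

*Proof.* Put $\theta:=4^{-d-1}$. Sets of fewer than $2/\theta$ blocks are ordered arbitrarily. Otherwise, let $B(x,R)$ be a smallest ball containing at least $\theta n$ of the blocks.

Tile $B(x,2R)$ by $4^d$ balls of radius $R/2$. The blocks of side less than $R$ centred in one tile fit in a ball of radius less than $R$, so there are fewer than $\theta n$ of them. By Lemma 1, at most $2\cdot4^d$ larger blocks lie in $B(x,2R)$. This ball therefore contains at most $n/4+n/4$ blocks.

By Lemma 1 again, some $t\in[R,2R]$ has at most $24n^\sigma$ blocks on the rim of $B(x,t)$. List the blocks inside $B(x,t)$ first and the others afterwards, and order both groups recursively. This split cuts at most $24\Delta n^\sigma$ pairs, and each group has at most $(1-\theta)n$ blocks.

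An initial segment divides at most one group at each depth of the recursion. The number of pairs it cuts is thus at most $C+24\Delta n^\sigma\sum_{i\ge0}(1-\theta)^{i\sigma}$. ∎

## 3 Domain decomposition

Both decompositions are built from the following clustering.

**Proposition 1.** *Let $\mu\ge1$. Suppose distinct blocks arrive one at a time, with masses $u_b\in[1,\mu]$, and let $U$ be the mass received so far. A deterministic online rule divides these blocks into clusters, some possibly empty, so that after every arrival:*

- *(a) each cluster has mass at most $C_1\mu$, where $C_1:=21\cdot17^d$;*
- *(b) at most $C\mu^\sigma$ neighbour pairs leave any cluster;*
- *(c) these pairs lead to at most $C$ other clusters;*
- *(d) at most $C(1+U/\mu)$ clusters have ever been formed;*
- *(e) the total mass that has changed cluster, counted with multiplicity, is at most $C(U+\mu)$.*

Each arrival triggers one *step*. A step updates the anchors (§3.1), then the radii and owners (§3.2), and finally the clusters (§3.5).

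### 3.1 Anchors

We keep the Morton list of the received blocks divided into *runs* of mass less than $3\mu$. Each run has exactly one marked block. The first block forms a run and is marked. A later block joins the run of its predecessor in the list, or the first run if it has no predecessor.

When a run reaches mass $3\mu$ or more, we split it after its shortest initial segment of mass at least $\mu$. Both parts then have mass in $[\mu,3\mu)$. We mark the first block of the part that has no mark.

The centres of the marked blocks form the set $A$ of *anchors*. They are distinct points and are never removed. At most one is added per step, and

$$|A|\le 1+U/\mu .\tag{2}$$

The blocks inside a dyadic cube with no anchor are consecutive and unmarked, so they meet at most two runs. Hence

$$\text{a dyadic cube containing no anchor contains mass less than }6\mu .\tag{3}$$

Each anchor receives a permanent *height* $H(a)$, and we write $A_j:=\{a\in A: H(a)\ge j\}$. The first anchor has infinite height. For a later anchor $a$, take the least integer $j$ such that some older $a'\in A_j$ satisfies $|a-a'|\le2^j$. Set $H(a):=j-1$, and call the oldest such $a'$ the parent of $a$. Then, for every $j$:

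- **(N1)** distinct points of $A_j$ are more than $2^j$ apart;
- **(N2)** every anchor is at distance less than $2^{j+1}$ from $A_j$.

Property (N1) follows from the definition of the younger point's height. For (N2), follow parents until $A_j$ is reached. Heights increase strictly, so the successive distances are bounded by distinct powers of two, none exceeding $2^j$.

### 3.2 Shells and ownership

Put $\rho(b):=\min_{a\in A}f_a(b)$. This can only decrease with time. Let $\rho_0(b)$ be its value at the end of the step in which $b$ arrives.

A *shell* is a pair $v=(a,j)$ with $a\in A$ and integer *scale* $j\le H(a)$. Its *candidates* are

$$Y_v:=\{b\text{ received so far}:\ b\subset B(a,4\cdot2^j),\ \rho_0(b)>2^{j-1}\}.$$

This set can only grow.

**Lemma 3.** *The mass of $Y_v$ never exceeds $M:=7\cdot17^d\mu$.*

*Proof.* Put $s:=2^{j-1}$, so that the ball has side $16s$. By Lemma 1, at most $2\cdot8^d$ candidates have side $2s$ or more. Every other candidate lies in one of at most $17^d$ dyadic cubes $Q$ of side $s$.

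Consider the latest candidate $b$ to arrive in such a cube $Q$. At the end of that step $Q$ contained no anchor, since otherwise $\rho_0(b)\le s$. By (3), the candidates in $Q$ have mass less than $6\mu$. The total is at most $(2\cdot8^d+6\cdot17^d)\mu\le M$. ∎

The *radius* $t_v$ is the least $t\ge3\cdot2^j$ for which at most $48M^\sigma$ candidates are on the rim of $B(a,t)$. Since masses are at least one, $|Y_v|\le M$. Lemma 1 with $R=4\cdot2^j$ then shows that some $t\in[3\cdot2^j,4\cdot2^j]$ qualifies. A least one exists because the rim count is a right-continuous step function. Thus

$$3\cdot2^j\le t_v\le4\cdot2^j .$$

At fixed $t$ the rim count can only increase with time, so **radii never decrease**.

Order the shells by increasing scale, with older anchors first at equal scale. The *owner* of $b$ is the first shell $v=(a,j)$ with $b\subset B(a,t_v)$. It exists because large balls about the first anchor contain $b$, while balls of sufficiently small scale do not. The owner satisfies

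$$2^{j-1}<\rho(b)\le f_a(b)\le 2^{j+2}.\tag{4}$$

Only the first inequality needs proof. If $\rho(b)\le2^{j-1}$, then (N2) gives $a'\in A_{j-1}$ with $f_{a'}(b)<3\cdot2^{j-1}$. The ball of the earlier shell $(a',j-1)$ would then contain $b$, a contradiction.

Since $\rho_0\ge\rho$, it follows from (4) that a shell owns only its own candidates. In particular, it owns mass at most $M$.

### 3.3 Communication between shells

Call two distinct shells $(a,j)$ and $(a',j')$ *linked* if

$$|j-j'|\le5\quad\text{and}\quad|a-a'|\le2^{\max(j,j')+3}.$$

By (N1), each shell has at most $\Lambda:=11\cdot513^d$ links. A shell linked to a shell of another anchor is a *junction*. A junction remains one at all later times.

**Lemma 4.** *If two neighbours have different owners, these owners are linked. Each link accounts for at most $48\Delta M^\sigma$ neighbour pairs. There are at most $8(\Lambda+1)|A|$ junctions.*

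*Proof.* Let neighbours $b,b'$ have owners $v=(a,j)$ and $v'=(a',j')$, with $v$ earlier, so that $j\le j'$. By (1) and (4),

$$2^{j'-1}<\rho(b')\le5f_a(b)\le20\cdot2^j,$$

and hence $j'\le j+5$. A common point of $b$ and $b'$ shows that $|a-a'|\le2^{j+2}+2^{j'+2}\le2^{j'+3}$. The owners are therefore linked.

The ball of $v$ contains $b$. It does not contain $b'$, whose owner is later. So $b$ is one of at most $48M^\sigma$ candidates on its rim, and the second claim follows.

Finally, take any link between $(a,j)$ and $(a',j')$ with $a\ne a'$, and put $J:=\max(j,j')$. By (N1), the two anchors cannot both belong to $A_{J+3}$. Relabelling if necessary, $H(a)\le J+2\le j+7$. Thus $(a,j)$ is one of the top eight shells of an anchor of finite height. Every junction is such a shell or is linked to one. ∎

### 3.4 Changes of ownership

**Lemma 5.** *The total mass that has changed owner, counted with multiplicity, is at most $C(U+\mu)$.*

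*Proof.* Shells are never removed and their balls never shrink. A block can therefore pass only to an earlier shell, and it enters each shell at most once. Suppose that in some step $b$ passes from $(a',j')$ to $v=(a,j)$, so that $j\le j'$. There are three cases.

*(i) $a\ne a'$ and $j'\le j+5$.* Both balls contain $b$, so $|a-a'|\le2^{j'+3}$ and $v$ is a junction. All blocks that ever enter $v$ belong to $Y_v$. By Lemmas 3 and 4, these changes have total mass at most $8(\Lambda+1)|A|M$.

*(ii) $a\ne a'$ and $j'\ge j+6$.* Before the step, (4) gave $\rho(b)>32\cdot2^j$, whereas $f_a(b)\le4\cdot2^j$. So $a$ was added in this step, and every older anchor is more than $28\cdot2^j$ from $a$.

Take the largest $j$ occurring in a change of this type during the step. All the blocks concerned lie in $B(a,4\cdot2^j)$. They therefore lie in at most $2^d$ dyadic cubes of side $8\cdot2^j$, each contained in $B(a,12\cdot2^j)$. These cubes had no anchor before the step. By (3), the mass concerned is at most $6\cdot2^d\mu$ per anchor.

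*(iii) $a=a'$.* For fixed $a$ and $b$, (4) allows only three scales. A block thus undergoes at most two changes of this type in succession. We charge them to its arrival or to its preceding change of type (i) or (ii).

Adding the three contributions and using (2) proves the lemma. ∎

### 3.5 Assembly of clusters

Deep refinement towards a point produces many nearly empty shells, which we now merge. The shells of each anchor, ordered by scale, are kept divided into *intervals*. A new anchor starts with a single interval, and a cut replaces an interval by two new ones. At the end of each step we apply two rules.

1. Cut directly above and below every junction, where this has not yet been done.
2. While an interval owns mass greater than $3M$, cut off its smallest top portion that owns mass at least $M$. This portion owns less than $2M$.

A *cluster* is the set of blocks owned by one interval.

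*Proof of Proposition 1.* Rule 2 gives (a), since $3M=C_1\mu$.

An interval either is a single junction or contains none. In the latter case its shells are linked only to shells of the same anchor, at most five scales away. Only the five shells at either end can then have links leaving the interval. So at most $10\Lambda$ links leave any interval, however long it is. Lemma 4 now gives (b) and (c).

Rule 1 makes at most $C|A|$ cuts. To count the others, define

$$\Phi:=\sum_{\text{intervals}}\max(0,\ \text{mass owned}-2M).$$

The arrival of $b$, or a change of its owner, raises $\Phi$ by at most $u_b$. No cut raises $\Phi$, and each cut under rule 2 lowers it by at least $M$. By Lemma 5, there are at most $C(U+\mu)/M$ such cuts. Together with (2), this gives (d).

A block that changes cluster in a step either changes owner or ends the step in a newly formed interval. Lemma 5 bounds the first contribution. The second is at most $3M$ for each interval ever formed. This gives (e). ∎

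## 4 Applications

### 4.1 Static mesh refinement

**Theorem 1.** *Let $X$ be any mesh of $N$ blocks, and suppose that the largest block cost satisfies $w_{\max}\le W/P$. Then $X$ has a partition into $P$ parts such that, for every $p$,*

$$\Big|w(X_p)-\frac WP\Big|<w_{\max},\qquad |X_p|\le Cm,\qquad|\partial X_p|\le Cm^{1-1/d},\qquad D_p\le C .$$

*For equal costs, every rank holds $\lfloor m\rfloor$ or $\lceil m\rceil$ blocks.*

*Proof.* The hypothesis implies $m\ge1$. Apply Proposition 1 with $u_b:=1+Nw_b/W$ and $\mu:=2m$, so that $U/\mu=P$. We obtain $K\le CP$ non-empty clusters. Each has at most $2C_1m$ blocks and cost at most $G:=2C_1W/P$. Their mean cost is $\bar G:=W/K\ge W/(CP)$.

We first order the clusters so that cheap ones do not accumulate. The deviations of their costs from $\bar G$ lie in $[-G,G]$ and sum to zero. If the running sum of deviations is non-negative, take next a remaining cluster with non-positive deviation. Otherwise take one with positive deviation. The running sum stays in $[-G,G]$, so

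$$\text{any }q\text{ consecutive clusters cost at least }q\bar G-2G.\tag{5}$$

Order the blocks within each cluster by Lemma 2, and concatenate the clusters. Assign a block to rank $p$ if the total cost preceding it lies in $[(p-1)W/P,\ pW/P)$. The first $p$ ranks then have total cost in $[pW/P,\ pW/P+w_{\max})$, which gives the load bound.

Every load is less than $2W/P$. By (5), a rank contains at most $(2W/P+2G)/\bar G\le C$ whole clusters, and it meets at most two more. This bounds $|X_p|$. Conversely, a cluster meets at most $GP/W+2\le C$ ranks.

The intersection of $X_p$ with a cluster is an interval in that cluster's order. By Proposition 1(b) and two applications of Lemma 2, at most $Cm^\sigma$ pairs leave this intersection. Summing over the clusters met by $X_p$ bounds $|\partial X_p|$.

A partner of $p$ meets one of these clusters or a cluster adjacent to one. By Proposition 1(c) there are at most $C$ such clusters, and each meets at most $C$ ranks. ∎

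### 4.2 Adaptive mesh refinement

We now take equal block costs, as is natural for fixed block size and a global time-step. No assumption is made about the refinement criterion. It may even depend on the current partition.

**Theorem 2.** *Fix $P$ and $0<\varepsilon\le1$. Let meshes $X^0,X^1,\dots$, each with at least $P$ blocks, be revealed one at a time. A deterministic online rule partitions every $X^i$ so that, with $m=|X^i|/P$,*

$$|X^i_p|\le\max\{\lceil m\rceil,(1+\varepsilon)m\},\qquad|\partial X^i_p|\le C\varepsilon^{-1/d}m^{1-1/d},\qquad D_p\le C/\varepsilon .$$

*If regrid $i$ creates or destroys $k_i$ blocks in total, then the first $r$ regrids cause at most*

$$C\Big(|X^0|+\sum_{i=1}^r k_i\Big)$$

*migrations. The constants do not depend on $\varepsilon$.*

*Proof.* **Epochs.** An epoch starts with a mesh of some size $N$, which is partitioned afresh. It continues while the total number of creations and deletions is at most $N/2$. The regrid that exceeds this allowance completes the epoch, and its result starts the next one. This restart causes at most $3N/2$ migrations.

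The starting sizes of the completed epochs sum to at most $2\sum k_i$. That of the current epoch is at most $|X^0|+\sum k_i$. It therefore suffices to bound the migrations within an epoch by $CN$.

We process creations and deletions one at a time. The current number of blocks $n$ stays in $[N/2,3N/2]$. Put

$$\mu:=\frac{\varepsilon N}{4C_1P}.$$

**The case $\mu<1$.** Here $m<6C_1/\varepsilon$. Keep all loads within one block of each other, by placing each new block on a least loaded rank and moving at most one block after each deletion. Both $|\partial X_p|$ and $D_p$ are at most $\Delta\lceil m\rceil\le2\Delta m$. The stated bounds follow from $m<6C_1/\varepsilon$.

**Clusters for $\mu\ge1$.** Feed the starting mesh to Proposition 1 with unit masses. Then feed it each created block that has not been seen before in this epoch. A deleted block remains in the clustering but is *inactive* until it is created again. The *size* of a cluster is its number of active blocks.

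We have $U\le3N/2$. By (a), every size is at most

$$C_1\mu\le\frac{\varepsilon n}{2P}.\tag{6}$$

By (d), at most $qP$ clusters are formed in the epoch, where $q:=\lceil C_2/\varepsilon\rceil$ and $C_2$ depends only on $d$. Assign them *home* ranks cyclically as they are formed. Each rank is then home to at most $q$ clusters.

**Placement.** Every cluster is kept on a single rank. Put $s:=N/(4qP)$. A cluster starts as *light*, on its home rank. It becomes *heavy* when its size exceeds $2s$. It becomes light again, and returns home, when its size falls below $s$.

After the initial placement, and after each creation or deletion, we update these states. Then, while some rank has load above $(1+\varepsilon)n/P$, we move one of its heavy clusters to a least loaded rank. Such a cluster exists, because the light clusters on a rank have total size at most $2sq=N/(2P)\le n/P$.

**Migrations.** Let $E$ count the occasions on which a block joins or leaves the active part of a cluster, including the initial placement. By (e), $E\le CN$. Changes of cluster cause at most $E$ migrations. A return home moves fewer than $s$ blocks and follows more than $s$ departures from that cluster. Returns therefore cause at most $E$ migrations as well.

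For the balancing moves, define

$$\Psi:=\sum_p\max\Big(0,\ |X_p|-\big(1+\tfrac\varepsilon2\big)\frac nP\Big).$$

Initially $\Psi\le N$. It rises by at most one for each block that joins a cluster or returns home. It rises by at most $3/2$ for each deletion, through the change in $n$.

Consider a balancing move of a cluster of size $x\ge s>0$. By (6), the sender remains above the threshold in $\Psi$. The receiver had load at most $n/P$, so it does not exceed that threshold. Hence $\Psi$ falls by exactly $x$. The balancing loop therefore terminates, and it moves at most $N+3E\le CN$ blocks during the epoch.

**Communication.** After balancing, each load is at most $(1+\varepsilon)n/P\le3N/P$. A rank then holds at most $3N/(Ps)=12q$ heavy clusters and at most $q$ light ones. By (b) and (c),

$$|\partial X_p|\le13q\,C\mu^\sigma\le C\varepsilon^{-1/d}m^\sigma,\qquad D_p\le13q\,C\le C/\varepsilon .\qquad∎$$

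### 4.3 Benchmark against space-filling curves

Take $d=3$. A *tree ordering* is any ordering in which the blocks inside each dyadic cube are consecutive. This includes Morton and Hilbert order, and depth-first orders chosen with knowledge of the mesh. A *curve partition* cuts a tree ordering into $P$ intervals, each with between $m/2$ and $2m$ blocks.

Part (i) below is an explicit 2:1 graded instance of the effect studied in [7, 8]. Part (ii) shows that one rank may have to communicate with a fixed fraction of the machine.

**Theorem 3.** *There are arbitrarily large 2:1 graded oct-tree meshes, of depth $O(\log N)$, of each of the following kinds.*

- *(i) For every $P\ge98$, every curve partition has $\sum_p|\partial X_p|\ge2N/7$.*
- *(ii) For some $P$ of order $\sqrt N$, every curve partition has $\max_pD_p\ge P/768-1$.*

*Proof.* (i) Divide $[0,2]^3$ into eight octants. Then, $n\ge1$ times in succession, refine every block that touches the plane $z=1$. This is the mesh produced by resolving a thin planar shear layer. Each octant contains

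$$\nu:=4^n+\sum_{i=1}^n4^i=\frac{7\cdot4^n-4}{3}$$

blocks, of which $4^n$ touch the plane. So at least $3N/7$ blocks touch the plane.

At most seven ranks meet more than one octant, and together they hold at most $14m\le N/7$ blocks. Every other block touching the plane is on a different rank from its mirror image, which is one of its neighbours. This proves (i).

(ii) Refine the same mesh uniformly three times. The octant $Q=[0,1]^3$ now contains $\lambda:=512\nu$ blocks. Consider the $4^n$ former blocks $R$ that rest on the top face of $Q$. Each is now an $8^3$ array.

In each $R$, repeatedly refine all blocks of the finest array except its outermost layer. This preserves the 2:1 rule, and turns a $k^3$ finest array into a $(2k-4)^3$ one. Stop as soon as $R$ contains at least $\lambda$ blocks. This takes $O(n)$ rounds and leaves at most $8\lambda$ blocks in $R$. Thus $4^n\lambda\le N\le16\cdot4^n\lambda$.

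Choose $P:=\lceil2N/\lambda\rceil$. Then $2\cdot4^n\le P\le48\cdot4^n$ and $\lambda/3\le m\le\lambda/2$. Each rank holds between $\lambda/6$ and $\lambda$ consecutive blocks. Consequently at most eight ranks meet $Q$, and each rank meets at most two of the cubes $R$.

Every $R$ contains a neighbour of a block in $Q$. At least $4^n/2-8$ ranks that do not meet $Q$ therefore hold such a neighbour. One of the ranks meeting $Q$ has at least $4^{n-2}-1\ge P/768-1$ partners. ∎

### 4.4 Scaling

We model the duration of a time-integrator sub-step by

$$T:=\max_p\big[w(X_p)+\beta\,|\partial X_p|+\alpha D_p\big].$$

Here $\beta$ is the cost of exchanging ghost zones, fluxes and edge fields across one block interface, and $\alpha$ is the start-up cost per partner. With $T_{\rm ideal}:=W/P$, we use the efficiency measure of [3],

$$\eta_S:=1-\frac{T-T_{\rm ideal}}{T_{\rm ideal}} .$$

Let $\bar w:=W/N$. Theorem 1 gives, on every mesh,

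$$1-\eta_S\le\frac{C\beta}{\bar w\,m^{1/d}}+\frac{w_{\max}+C\alpha}{\bar w\,m}.\tag{7}$$

The right side depends on $N$ and $P$ only through $m$, so (7) is both a strong and a weak scaling bound. For equal costs, any target efficiency below one is reached with a number of blocks per rank that is independent of the machine size and of the mesh.

Under AMR, Theorem 2 similarly gives, after every regrid,

$$1-\eta_S\le\varepsilon+\frac1m+\frac{C\beta}{\bar w\,(\varepsilon m)^{1/d}}+\frac{C\alpha}{\bar w\,\varepsilon m}.\tag{8}$$

For lower bounds we take equal costs, and use the fact that a maximum over ranks is at least the mean. On the meshes of Theorem 3(i), every curve partition has

$$1-\eta_S\ge\frac{2\beta}{7\bar w},\tag{9}$$

however many blocks each rank holds. The loss (7) on the same meshes tends to zero as $m$ grows.

The rate $m^{-1/d}$ in (7) cannot be improved. On a uniform cubic mesh, the edge-isoperimetric inequality of Bollobás and Leader [20] implies $|\partial Y|\ge|Y|^\sigma$ whenever $|Y|\le N/2$. Let $P\ge4$ and take any partition. If some rank holds more than $2m$ blocks, then $1-\eta_S\ge1$. Otherwise

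$$\sum_p|\partial X_p|\ge\sum_p|X_p|^\sigma\ge N(2m)^{-1/d}.$$

In either case,

$$1-\eta_S\ge\min\Big\{1,\ \frac{\beta}{\bar w\,(2m)^{1/d}}\Big\}.$$

## 5 Summary and outlook

Up to constants depending only on the dimension, every 2:1 graded oct-tree can be distributed as efficiently as a uniform grid. The load is balanced to within one block, the ghost volume has the optimal order, and each rank has a bounded number of partners. At any fixed load tolerance, these communication bounds persist under arbitrary regridding, with constant amortised migration. Partitions along the Morton curve, as used in GR-Athena++, admit neither communication bound.

These are worst-case statements within a cost model, and they do not establish a measured speed-up over [3, 5, 6]. The constants proved here are far too large to be informative at the block counts of present simulations. The model omits network contention and the time needed to compute the partition. The migration bound is amortised, and the blocks of one rank need not form a connected region.

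The next steps are to reduce the constants and to test an implementation on merger grids. It remains open whether balance to within one block is compatible with bounded partners and constant migration. Periodic domains and time subcycling have not been treated.
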